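\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[a4paper]{geometry}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title{Lie Rings and Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
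\begin{document}

\begin{abstract}
We show that a Lie ring definable in a finite-dimensional theory either has a nilpotent subring of finite index or gives rise to an infinite definable field. There is no assumption of solubility, of connectedness, or on the characteristic. If the theory is also pseudofinite, every infinite definably simple Lie ring is a finite-dimensional Lie algebra over a definable field.
\end{abstract}

\keywords{linearisation, Lie ring, finite-dimensional theory, endogeny, pseudofinite structure}
\subjclass[2020]{03C60, 03C45, 17B50}

\maketitle

\section*{Introduction}

Linearisation theorems extract a field from two infinite commuting families of endomorphisms. Deloro and Wagner \cite{DW} proved such a theorem in finite-dimensional theories. In applications the commuting families usually come from solubility, and a simple object offers none in any obvious way. For groups this is the problem of bad groups, which is open even in finite Morley rank.

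We solve the corresponding problem for Lie rings, in every finite-dimensional theory. The commuting family always exists, provided one looks for it among the derivations of the ring. This yields a field (Theorem~A), and in the pseudofinite case a linear structure on every simple ring (Theorem~B).

\begin{remark*}
\emph{Definable} means interpretable with parameters in a sufficiently saturated model. A Lie ring is \emph{virtually nilpotent} if it has a definable nilpotent subring of finite index. It is \emph{definably simple} if it is non-abelian and has no proper non-zero definable ideal. No group is assumed to have a connected component, so the results cover supersimple theories of finite rank.
\end{remark*}

\begin{theorema}
In a finite-dimensional theory, let $L$ be a definable Lie ring. If $L$ is not virtually nilpotent, then an infinite field is definable.
\end{theorema}

One cannot replace `nilpotent' by `abelian', as the Lie ring of Baudisch's group \cite{Ba} shows. The proof also gives the analogue of Reineke's theorem \cite{Re}.

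\begin{corollary*}
In a finite-dimensional theory, a Lie ring of dimension $1$ has a definable finite-by-abelian ideal of finite index.
\end{corollary*}

\begin{theoremb}
In a finite-dimensional pseudofinite theory, let $L$ be an infinite definably simple Lie ring. Then $L$ is definably a Lie algebra of finite linear dimension over a definable field.
\end{theoremb}

We do not know whether Theorem~B holds without pseudofiniteness in positive characteristic.

Section~\ref{S:isogenies} sets up definable abelian groups modulo finite groups. It contains a field lemma (Section~\ref{s:field}) and a version of Engel's theorem which tolerates finite-valued forms (Section~\ref{s:engel}). Theorem~A and its corollary are proved in Section~\ref{S:A}, and Theorem~B in Section~\ref{S:B}.

Lie rings of small Morley rank were classified by Rosengarten \cite{Ro} and by Deloro and Tindzogho Ntsiri \cite{DT}, who formulated a Cherlin--Zilber conjecture for Lie rings. Invitti \cite{In1} took up the subject in finite-dimensional theories. He treats soluble rings, simple rings of characteristic~$0$, and rings of dimension at most~$4$ which are connected or NIP. Our field lemma is a variant of the results of \cite{DZ, DW, In2}. Their sharp commutation is replaced by commutation up to finite index, and the final passage to fractions follows \cite{Wa}. We do not use the classification of simple modular Lie algebras, which is not available in characteristics $2$ and $3$.

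\section{Isogenies}\label{S:isogenies}

Throughout, the theory is finite-dimensional.

\subsection{Dimension and uniformity}

\begin{definition}[\cite{Wa}]
A theory is \emph{finite-dimensional} if each non-empty definable set $X$ has a dimension $\dim X\in\mathbb N$, preserved by automorphisms, such that:
\begin{itemize}
\item $\dim X=0$ if and only if $X$ is finite;
\item $\dim(X\cup Y)=\max\{\dim X,\dim Y\}$;
\item $\dim X=\dim Y+d$ if there is a definable surjection $X\to Y$ all of whose fibres have dimension $d$.
\end{itemize}
\end{definition}

Thus dimension is additive on definable exact sequences, and a definable subgroup has finite index exactly when it has full dimension. We say that a subgroup $X$ is \emph{finite modulo} a subgroup $Y$ if $(X+Y)/Y$ is finite.

\begin{lemma}[Uniformity Lemma]
In a uniformly definable family of subgroups of a definable abelian group $A$, the finite members have bounded order.
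\end{lemma}
\begin{proof}
Otherwise, for all $k$ and $m$ there are members $H_1,\dots,H_k$ such that each $H_1+\dots+H_i$ has index at least $m$ in $H_1+\dots+H_{i+1}$. By compactness all these indices can be made infinite. This is impossible for $k>\dim A+1$.
\end{proof}

So `having finite image' is a definable condition on a uniformly definable family of additive maps or relations. We shall use this without mention.

The next lemma is a form of Flanders' argument \cite{Fl}; compare the symmetry of almost centralisers in \cite{He}.

\begin{lemma}[Symmetry Lemma]
Let $\beta\colon A\times B\to C$ be a bi-additive map of abelian groups such that $|\beta(a,B)|\le m$ for all $a\in A$.
\begin{enumerate}
\item There is a subgroup $B_0$ of finite index in $B$ such that $\beta(A,B_0)$ generates a finite group.
\item If moreover every $\beta(A,b)$ is finite, then $\beta(A,B)$ generates a finite group.
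\end{enumerate}
If $\beta$ is definable, it suffices that each $\beta(a,B)$ be finite, and $B_0$ can be taken definable.
\end{lemma}
\begin{proof}
We argue by induction on $m$, and may suppose that $F=\beta(a_0,B)$ has order $m>1$ for some $a_0$. Let $B_1$ be the kernel of $\beta(a_0,\cdot)$.

Suppose that some $\beta(a,B_1)$ has order $m$ modulo $F$. Then it equals $\beta(a,B)$ and meets $F$ trivially. Now $\beta(a+a_0,B)$ contains $\beta(a+a_0,B_1)=\beta(a,B)$, hence also $F$. So it has order at least $m^2$, a contradiction.

Therefore induction applies to $A\times B_1\to C/F$, which proves 1. Item~2 follows, since $B$ is generated by $B_0$ and finitely many elements. In the definable case $m$ exists by compactness, and the construction is definable.
\end{proof}

\subsection{Quasi-morphisms}

\begin{definition}
Let $A$ and $B$ be definable abelian groups. A \emph{quasi-morphism} $A\to B$ is a definable subgroup of $A\times B$ whose projection to $A$ has finite index, and whose intersection with $0\times B$ is finite. Commensurable subgroups are identified. We write $\Hom(A,B)$ for the group of quasi-morphisms, and $E(A)$ for the ring $\Hom(A,A)$.
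\end{definition}

These are the endogenies of \cite{DW} up to equivalence, except that they need only be defined on a subgroup of finite index. They are the arrows of an abelian category, namely the quotient of the category of definable abelian groups by the finite ones. In this category:
\begin{itemize}
\item the \emph{subobjects} of $A$ are the commensurability classes of definable subgroups;
\item $A$ has length at most $\dim A$;
\item a definable endomorphism is zero in $E(A)$ if and only if it has finite image.
\end{itemize}
In particular, if a set of elements of $E(A)$ generates a nilpotent ring, then any product of $\dim A$ of them vanishes. Equality is definable in uniformly definable families of quasi-morphisms.

\subsection{Actions}

An \emph{action} of a definable abelian group $\Gamma$ on a definable abelian group $V$ is a definable bi-additive map $\Gamma\times V\to V$. When $\Gamma$ is a Lie ring we require that brackets act as commutators.

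The \emph{stabiliser} of a subobject $U$ is the definable subgroup of those $\gamma$ for which $\gamma U$ is finite modulo $U$. We call $U$ \emph{invariant} if its stabiliser is $\Gamma$, and \emph{virtually invariant} if its stabiliser has finite index. A section $W=V_1/V_2$ is \emph{stable} if $V_1$ and $V_2$ are invariant. There is then a homomorphism $\Gamma\to E(W)$, whose kernel is definable. For Lie rings, stabilisers are subrings and kernels are ideals.

\begin{definition}\leavevmode
\begin{itemize}
\item A non-zero section $V_1/V_2$ is \emph{irreducible} if $V_1$ and $V_2$ are virtually invariant, and no virtually invariant subobject lies strictly between them.
\item The action is \emph{virtually nilpotent} if some subgroup of finite index generates a nilpotent subring of $E(V)$.
\end{itemize}
\end{definition}

Both notions are unchanged on passing to a definable subgroup of finite index, so an irreducible section may always be assumed stable. Taking a composition series, one sees that an action which is not virtually nilpotent has an irreducible section whose kernel has infinite index.

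\subsection{Finding a field}\label{s:field}

\begin{lemma}[Field Lemma]\label{l:field}
Let $\Gamma$ and $\Delta$ act on $V$, and let $W=V_1/V_2$ be a $\Delta$-irreducible section, stable under both. Suppose that the kernels of $\Gamma$ and $\Delta$ on $W$ have infinite index. Let
\[D=\{f\in E(W): f\text{ commutes with a subgroup of finite index in }\Delta\},\]
and suppose that $D$ contains the image of $\Gamma$. Then $D$ is a definable skew field with $\dim D\le\dim V$, and its centre is an infinite definable field.
\end{lemma}
\begin{proof}
The kernel and image of any $f\in D$ are virtually $\Delta$-invariant. Hence $D$ is a skew field, and $\Hom(\Delta,W)$ is a left vector space over it.

By the Symmetry Lemma, $\Delta w$ is finite modulo $V_1$ for all $w$ in a definable subgroup $V_1'$ of finite index in $V_1$. For such $w$, the map $\delta\mapsto\delta w$ gives a quasi-morphism $\iota_w\colon\Delta\to W$. The $\iota_w$ form a definable group $M$ with $\dim M\le\dim V$. This group is infinite. Otherwise $\Delta w$ would be finite modulo $V_2$ for all $w$ in a subgroup of finite index, and by symmetry the kernel of $\Delta$ on $W$ would have finite index.

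We claim that $fM$ is finite modulo $M$ for each $f\in D$. Let $\tilde f\le V_1\times V_1$ be the preimage of a representative of $f$. It is a virtually invariant subobject of $V\times V$ for the diagonal action of $\Delta$. By the Symmetry Lemma, $\Delta(w,w')$ is finite modulo $\tilde f$ for all $(w,w')$ in a subgroup of finite index in $\tilde f$, which we may take inside $V_1'\times V_1'$. For such pairs $f\iota_w=\iota_{w'}$. This proves the claim.

Now consider a subgroup of $D$ of the form $H=f_1\Gamma+\dots+f_k\Gamma$, with $f_i\in D$. It is definable. For $h\in H$, the subgroups $\{m\in M:hm\in M\}$ are uniformly definable and of finite index in $M$. By compactness their index is bounded. Apply the Symmetry Lemma to $H\times M\to\Hom(\Delta,W)/M$. We find a non-zero $m\in M$ such that $Hm$ is finite modulo $M$. Then $h\mapsto hm$ definably embeds a subgroup of finite index of $H$ into $M$, so $\dim H\le\dim V$.

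Choose $H$ of maximal dimension; it is infinite. For $f\in D$, the group $H+fH$ has the same form, so $fH$ is finite modulo $H$. Hence $f=h'h^{-1}$ for some $h,h'\in H$ with $h\neq0$. Thus $D$ is a uniformly definable family of quasi-morphisms, and so a definable skew field. By the Symmetry Lemma there is a non-zero $h\in H$ such that $Dh=D$ is finite modulo $H$. So $\dim D=\dim H$.

Finally, a skew field in a finite-dimensional theory has finite degree over its centre \cite{Wa}.
\end{proof}

\begin{corollary}\label{c:nilpotent}
Let a Lie ring $L$ act on $V$, and let $W$ be a stable irreducible section with kernel $C$. If $L/C$ is infinite and virtually nilpotent, then an infinite field is definable.
\end{corollary}
\begin{proof}
We may suppose that $L/C$ is nilpotent. Let $\Gamma/C$ be the first infinite term of its upper central series. Then $[\Gamma,L]$ is finite modulo $C$, and the Field Lemma applies with $\Delta=L$.
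\end{proof}

\subsection{Engel's theorem}\label{s:engel}

We start with Jacobson's theorem on weakly closed sets \cite[Chapter~II]{Ja}, whose proof only needs finite length.

\begin{lemma}[Jacobson]\label{l:jacobson}
A set $X$ of nilpotent elements of $E(V)$ which is closed under commutators generates a nilpotent ring.
\end{lemma}
\begin{proof}
Let $n=\dim V$. We may suppose that $0\in X=-X$. Choose $Y\subseteq X$ maximal subject to $0\in Y=-Y$, $[Y,Y]\subseteq Y$ and $Y^n=0$.

Suppose that $x\in X\setminus Y$. Commutating $x$ with $2n$ elements of $Y$ in succession gives $0$. So we may choose $x\notin Y$ with $[Y,x]\subseteq Y$. Then $x$ is nilpotent and preserves each subobject $Y^iV$. Hence $Y\cup\{\pm x\}$ generates a nilpotent ring, contradicting maximality.
\end{proof}

A map between $\bF_p$-vector spaces is \emph{polynomial} if, for some $d$, it is given on every finite-dimensional subspace by polynomials of degree at most $d$. Without connectedness, a definable polynomial map with finitely many values need not be constant on any subgroup of finite index; a quadratic form over $\bF_p$ is an example. The next lemma allows for such maps.

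\begin{lemma}[Engel Lemma]\label{l:engel}
Let $\Lambda$ be a definable Lie ring of exponent $p$ acting on $V$. Suppose that $\Lambda=\bigoplus_\alpha\Lambda_\alpha$ is graded by a finite abelian group, with definable components. Suppose that for each $\alpha$ there is a polynomial map $\pi_\alpha$ from $\Lambda_\alpha$ to a finite $\bF_p$-vector space, not necessarily definable, such that:
\begin{itemize}
\item $\pi_\alpha(0)=0$;
\item every zero of $\pi_\alpha$ is nilpotent in $E(V)$.
\end{itemize}
Then the action is virtually nilpotent.
\end{lemma}
\begin{proof}
Let $n=\dim V$ and $V^0=V$. Let $V^{i+1}$ be the least subobject of the form $\Lambda'V^i=\sum_{x\in\Lambda'}xV^i$, where $\Lambda'$ ranges over the definable subgroups of finite index in $\Lambda$. This is a decreasing sequence. If $V^n=0$ we are done. Otherwise $U=V^n$ is non-zero, and $\Lambda'U\ge U$ for every such $\Lambda'$.

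We construct homogeneous $x_1,\dots,x_n$ such that, for each $k$:
\begin{itemize}
\item all Lie monomials in $x_1,\dots,x_k$ are nilpotent in $E(V)$;
\item $x_1\cdots x_kU\ne0$ as a subobject.
\end{itemize}
For $k=n$ this will contradict Lemma~\ref{l:jacobson}.

Suppose that $x_1,\dots,x_{k-1}$ have been found, and let $a\in E(V)$ be their product. The definable subgroup $N=\{x\in\Lambda:axU=0\}$ has infinite index, for otherwise $aU\le aNU=0$. So $N\cap\Lambda_\alpha$ has infinite index in $\Lambda_\alpha$ for some $\alpha$.

Take finitely many Lie monomials $w_j(x)$ in $x_1,\dots,x_{k-1},x$ which involve $x$. For $x\in\Lambda_\alpha$, each $w_j(x)$ lies in a fixed component $\Lambda_{\alpha_j}$. The maps $x\mapsto\pi_{\alpha_j}(w_j(x))$ are polynomial, take values in finite spaces, and vanish at $0$. Restrict them to a subspace of $\Lambda_\alpha$ of large finite dimension which meets $N$ trivially. By the Chevalley--Warning theorem they have a common non-trivial zero there.

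So there is $x\in\Lambda_\alpha\setminus N$ for which all the $w_j(x)$ are nilpotent. Nilpotence is a definable condition. By compactness some $x_k\in\Lambda_\alpha\setminus N$ works for all monomials at once.
\end{proof}

\section{Proof of Theorem A}\label{S:A}

We first treat minimal Lie rings, in Sections~\ref{s:local}--\ref{s:tori}. The general case is reduced to this one in Section~\ref{s:induction}.

The \emph{almost centre} of a definable Lie ring $L$ is $\tZ(L)=\{x:[x,L]\text{ is finite}\}$. It is a definable ideal, preserved by all derivations. We note three properties.
\begin{itemize}
\item $\tZ(L)$ is finite-by-abelian, by the Symmetry Lemma.
\item If a subgroup of finite index of $L$ acts as zero on a non-zero subobject of $L$, then $\tZ(L)$ is infinite, again by symmetry.
\item If $L$ is infinite and virtually nilpotent, then $\tZ(L)$ is infinite. Indeed it contains the first infinite term of the upper central series of a nilpotent subring of finite index.
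\end{itemize}

\subsection{Local version (minimal rings)}\label{s:local}

\begin{definition}
An infinite definable Lie ring $L$ is \emph{minimal} if $\tZ(L)=0$, and $0$ and $L$ are the only subobjects invariant under $\ad L$.
\end{definition}

\begin{proposition}[Local version of Theorem A]\label{p:local}
Let $L$ be minimal. Then there is a definable finite-by-abelian Lie ring $S$ of derivations of $L$ whose action on $L$ is not virtually nilpotent.
\end{proposition}

Until the end of Section~\ref{s:tori}, $L$ is minimal and we suppose that no such $S$ exists. Since $\tZ(L)=0$, the adjoint action is not virtually nilpotent. We shall contradict this.

\begin{lemma}\label{l:commuting}\leavevmode
\begin{enumerate}
\item A derivation of $L$ with finite image is zero.
\item Let $G$ be a definable Lie ring of derivations of $L$, and let $\Sigma\subseteq G$ be an infinite set of commuting elements. Then two distinct elements of $\Sigma$ differ by a nilpotent element of $E(L)$.
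\item $L$ has prime exponent $p$.
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item If $\delta L$ is finite, then $\ker\delta$ has finite index. For $y\in\ker\delta$ we have $[\delta x,y]=\delta[x,y]\in\delta L$. So $\delta x\in\tZ(L)=0$ for all $x$.
\item Among the centralisers in $G$ of finite subsets of $\Sigma$, let $C$ have least dimension. Then $\Sigma\subseteq C$, and each element of $\Sigma$ centralises a subgroup of finite index in $C$. Hence $\Sigma\subseteq\tZ(C)$. By assumption $\tZ(C)$ acts virtually nilpotently, and the claim follows.
\item Suppose that $L$ has finite $p$-torsion for every prime $p$. Then non-zero integers are invertible in $E(L)$. By Lemma~\ref{l:jacobson} some $\ad x$ is not nilpotent in $E(L)$, and its integer multiples contradict~2. So for some $p$ the $p$-torsion is infinite, hence of finite index by minimality. Then $pL$ is a finite ideal, and $pL\le\tZ(L)=0$.\qedhere
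\end{enumerate}
\end{proof}

\subsection{Powers of derivations}

The $p$-th power of a derivation is a derivation. Put
\[G_0=\ad L,\qquad G_{k+1}=G_0+\{g^p:g\in G_k\}.\]
By induction, $[G_k,\delta]\subseteq G_0$ for every derivation $\delta$. Jacobson's formula says that $(g+h)^p-g^p-h^p$ is a sum of iterated commutators in $g$ and $h$ \cite[Chapter~V]{Ja}. So $g\mapsto g^p$ is additive modulo $G_0$. Hence the $G_k$ form an increasing sequence of definable Lie rings, and $G_k$ is additively generated by the $(\ad x)^{p^j}$ with $j\le k$.

\begin{lemma}[Envelope Lemma]\label{l:envelope}
The dimension of $G_k$ is bounded independently of $k$.
\end{lemma}
\begin{proof}
For a finite tuple $\bar a$ in $L$, let $d(\bar a)$ be the least dimension of a definable subring containing $\bar a$. Choose $\bar a$ with $d(\bar a)$ maximal, and a definable subring $H\ni\bar a$ of that dimension.

Let $b\in L$. There is a definable subring $H'$ of the same dimension containing $\bar a$ and $b$. Since $H\cap H'$ contains $\bar a$, it has finite index in both $H$ and $H'$. So $[b,H]$ is finite modulo $H$. Thus $H$ is an invariant subobject, and there are two cases.

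Suppose that $H$ has finite index. The kernel of a derivation is a subring. So a definable derivation vanishing on $\bar a$ has kernel of finite index, and is zero by Lemma~\ref{l:commuting}. Hence evaluation at $\bar a$ embeds every $G_k$ into $L^{|\bar a|}$.

Suppose that $H$ is finite. Then any two elements of $L$ lie in a finite subring. By compactness there are $r<s$ such that $(\ad x)^ry=(\ad x)^sy$ for all $x$ and $y$. So there are $i<j$ with $(\ad x)^{p^i}=(\ad x)^{p^j}$ for all $x$, and the sequence $(G_k)$ is eventually constant.
\end{proof}

Fix $k$ such that $G=G_k$ has maximal dimension. Then $G_l/G$ is finite for all $l\ge k$.

\subsection{Tori}\label{s:tori}

A \emph{torus} is a finite subgroup of $G$ whose elements commute and are permuted by $t\mapsto t^p$. By Lemma~\ref{l:commuting}.1, a non-zero element of a torus is not nilpotent in $E(L)$. By Lemma~\ref{l:commuting}.2, there is no infinite ascending chain of tori. Fix a maximal torus $\ft$, and let $C$ be its centraliser in $G$.

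\begin{lemma}\label{l:cartan}
The action of $C$ on $L$ is virtually nilpotent.
\end{lemma}
\begin{proof}
Fix $m$ with $p^m\ge\dim L$. If a definable derivation $\delta$ is nilpotent in $E(L)$, then $\delta^{p^m}$ is a derivation with finite image, so $\delta^{p^m}=0$.

Let $g\in C$ be such that $g^{p^j}\in G$ for all $j$. These powers commute. By Lemma~\ref{l:commuting}.2 there are $i<j$ such that $g^{p^i}-g^{p^j}$ is nilpotent in $E(L)$, whence $g^{p^{i+m}}=g^{p^{j+m}}$. So the $g^{p^j}$ generate a finite subgroup of $C$, of which the $p$-th power map is an endomorphism. By Fitting's lemma $g=g_s+g_n$, where $g_n$ is nilpotent and $g_s$ lies in a torus commuting with $\ft$. By maximality $g_s\in\ft$. Hence $g^{p^m}=g_s^{p^m}\in\ft$.

By compactness there is $J$ such that any $g\in C$ with $g^{p^j}\in G$ for all $j\le J$ satisfies $g^{p^m}\in\ft$. Choose an additive retraction $\rho\colon G_{k+m}\to\ft$, and for $g\in C$ put
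\[\pi(g)=\bigl(g^p+G,\ \dots,\ g^{p^J}+G,\ \rho(g^{p^m})\bigr)\in(G_{k+J}/G)^J\times\ft.\]
This is a polynomial map to a finite space, and $\pi(0)=0$. If $\pi(g)=0$, then $g^{p^m}$ lies in $\ft\cap\ker\rho=0$. So the Engel Lemma applies, with the trivial grading.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
Let $C_0$ be a subgroup of finite index in $C$ which generates a nilpotent subring of $E(L)$. Let $q$ be a power of $p$ such that $t^q=t$ for all $t\in\ft$.

The definable Lie ring $\Lambda=G\otimes\bF_q$ acts on $L\otimes\bF_q$. It is graded by the eigenspaces $\Lambda_\alpha$ of $\ft$, where $\alpha$ ranges over the additive maps $\ft\to\bF_q$.

Let $x\in\Lambda_\alpha$. By Jacobson's formula, $x^p\in G_{k+1}\otimes\bF_q$. Moreover $[t,x^p]=p\,\alpha(t)x^p=0$ for all $t\in\ft$. So $x^p\in C'\otimes\bF_q$, where $C'$ is the centraliser of $\ft$ in $G_{k+1}$. Let $\pi_\alpha(x)$ be the image of $x^p$ in the finite space $(C'/C_0)\otimes\bF_q$. The map $\pi_\alpha$ is polynomial and vanishes at $0$. Its zeros are nilpotent in $E(L\otimes\bF_q)$, by the choice of $C_0$.

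By the Engel Lemma, the action of $\Lambda$ is virtually nilpotent. Hence so is the action of $\ad L$ on $L$, which is the desired contradiction.
\end{proof}

\subsection{The induction}\label{s:induction}

An invariant subobject need not be represented by an ideal. The following substitute is enough.

\begin{lemma}[Ideal Lemma]\label{l:ideal}
Let $L$ be a definable Lie ring with an invariant subobject $I$ other than $0$ and $L$. Then some definable ideal of finite index in $L$ has an infinite definable ideal of infinite index.
\end{lemma}
\begin{proof}
Let $N$ be the kernel of the action of $L$ on $L/I$. By the Symmetry Lemma it contains a subgroup of finite index of $I$, so it is an infinite ideal. If it has infinite index we are done.

Otherwise, by the Symmetry Lemma again, $[N,N]\subseteq I+F$ for some finite subgroup $F$. Then $(I+F)\cap N$ is an infinite ideal of infinite index in $N$.
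\end{proof}

\begin{theorema}
In a finite-dimensional theory, let $L$ be a definable Lie ring. If $L$ is not virtually nilpotent, then an infinite field is definable.
\end{theorema}
\begin{proof}
Suppose that no infinite field is definable, and let $L$ be a counterexample of least dimension. Its definable subrings of finite index are such counterexamples too, so the following three steps apply to all of them.

\emph{Step 1. The ideal $Z=\tZ(L)$ is finite.}
By the Symmetry Lemma, $N=\{y:[Z,y]\text{ is finite}\}$ is an ideal of finite index, and $[Z,N]$ generates a finite group $F\le Z$. The centraliser $N_1$ of $F$ in $N$ has finite index, and $Z\cap N_1$ lies in the second centre of $N_1$. If $Z$ were infinite, $N_1/(Z\cap N_1)$ would have smaller dimension. It would then be virtually nilpotent, and so would $L$.

\emph{Step 2. The kernel $C$ of $L$ on any stable irreducible subobject is finite.}
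By Step~1, $C$ has infinite index. If $C$ were infinite, $L/C$ would be virtually nilpotent by induction, and Corollary~\ref{c:nilpotent} would give a field.

\emph{Step 3. No infinite definable ideal $N$ has infinite index.}
Such an $N$ is virtually nilpotent by induction, so $\tZ(N)$ is an infinite ideal of $L$. Choose an irreducible subobject $W\le\tZ(N)$. Then $\tZ(N)$ acts as zero on $W$. This contradicts Step~2, applied to the stabiliser of $W$.

By Step~3 and the Ideal Lemma, $L$ has no invariant subobject other than $0$ and $L$. By Step~1, the quotient $L/\tZ(L)$ is minimal. Proposition~\ref{p:local} provides a finite-by-abelian Lie ring $S$ whose action on this quotient is not virtually nilpotent. Passing to a subring of finite index in $S$, we find a stable irreducible section whose kernel has infinite index. The Field Lemma, with $\Gamma=\Delta=S$, now gives an infinite definable field.
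\end{proof}

\begin{remark*}
Combining Theorem~A with Corollary~\ref{c:nilpotent}, we see that if no infinite field is definable, then every definable action of a Lie ring is virtually nilpotent.
\end{remark*}

\subsection{Dimension one}

\begin{corollary*}
In a finite-dimensional theory, a Lie ring $L$ of dimension $1$ has a definable finite-by-abelian ideal of finite index.
\end{corollary*}
\begin{proof}
If $\tZ(L)$ is infinite, it is such an ideal. Otherwise we factor it out, and may suppose that $L$ is minimal. Note that $E(L)$ is a skew field.

Take $S$ as in Proposition~\ref{p:local}. It is infinite and embeds in $E(L)$. The Field Lemma gives a skew field $D\ge S$ of dimension $1$ with infinite centre. So $D$ is commutative, and $S$ has finite index in $D$. The identities below are computed in $E(L)$. Each holds for $x$ or $y$ in a subgroup of finite index, and for suitable representatives of the quasi-morphisms involved.

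Fix a non-zero $s\in S$, and let $s'\in S\cap s^{-1}S$. Since $ss'$ is represented by a derivation, $[ss',\ad x]=\ad(ss'x)=[s,[s',\ad x]]$. Expanding both sides gives $\ad(sx)\,s'=-\ad(s'x)\,s$. With $y=sx$ and $\mu=s's^{-1}$, this reads
\[\ad(\mu y)=-\ad(y)\,\mu.\tag{$*$}\]
So $(*)$ holds for all $\mu$ in a subgroup of finite index in $D$.

Choose non-zero $\mu$ and $\mu'$ such that $\mu$, $\mu'$ and $\mu\mu'$ all lie in this subgroup. Then $\ad(y)\mu\mu'=-\ad(y)\mu\mu'$, so the characteristic is $2$. The solutions $\mu$ of $(*)$ now form a subring of finite index in the infinite field $D$, which must be all of $D$. Taking $\mu=s$ gives $s\ad(y)-\ad(y)s=\ad(sy)=-\ad(y)s$. Hence $s\ad(y)=0$, a contradiction.
\end{proof}

\section{Linearisation (proof of Theorem~B)}\label{S:B}

We show that a finite simple Lie ring with many commuting derivations has small dimension over its centroid. Proposition~\ref{p:local} will supply the derivations.

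\subsection{Finite version}

The sampling argument below is the one used by Katz and Trevisan \cite{KT} for locally decodable codes.

\begin{proposition}\label{p:finite}
For every $\varepsilon\in(0,1)$ there is $N_0$ with the following property. Let $\fg$ be a finite simple Lie algebra over $\bF_p$, with centroid $k$. Let $\Sigma$ be a space of commuting derivations of $\fg$ which contains no non-zero nilpotent element. If $\dim_{\bF_p}\Sigma\ge\varepsilon\dim_{\bF_p}\fg$, then $\dim_k\fg\le N_0$.
\end{proposition}
\begin{proof}
Put $N=\dim_k\fg$ and $f=[k:\bF_p]$. Then $\fg\otimes\overline\bF_p$ is a direct sum of $f$ Galois-conjugate simple ideals of dimension $N$ \cite[Chapter~X]{Ja}. These ideals are perfect, so derivations preserve them.

Let $\fs$ be one of them, and let $\fs=\bigoplus_{\chi\in\Phi}\fs_\chi$ be its decomposition into generalised weight spaces for $\Sigma$. The weights are additive maps $\Sigma\to\overline\bF_p$, and $|\Phi|\le N$. Let $r$ be the dimension of their $\bF_p$-span.

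The $\overline\bF_p$-span of the weights of all $f$ ideals is Galois-stable. Its annihilator in $\Sigma$ consists of nilpotent elements, so is zero. Hence this span has dimension $\dim\Sigma$. Therefore $fr\ge\dim\Sigma$, and $r\ge\varepsilon N$.

For $\chi\in\Phi$ let $\Psi(\chi)=\{\psi\in\Phi:\chi+\psi\in\Phi\}$. Weight vectors whose weight is outside $\Psi(\chi)$ annihilate $\fs_\chi$. Order a basis of weight vectors so that these act first. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $\fs_\chi$ is spanned by the images of $\fs_\chi$ under ordered monomials. Only monomials in vectors with weights in $\Psi(\chi)$ contribute. As $\fs$ is simple, $\Phi$ lies in the $\bF_p$-span of $\chi$ and $\Psi(\chi)$. Thus $|\Psi(\chi)|\ge r-1$.

So for each non-zero $\chi\in\Phi$ there are at least $(r-1)/3$ disjoint pairs $\{\psi,\chi+\psi\}$ in $\Phi$. Choose a random subset $\Theta\subseteq\Phi$, including each weight independently with probability $\varepsilon/2$. The span of $\Phi$ is generated by $\Theta$ together with those non-zero $\chi$ none of whose pairs lies in $\Theta$. Taking expectations,
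\[\varepsilon N\le r\le\frac{\varepsilon N}{2}+N\Bigl(1-\frac{\varepsilon^2}{4}\Bigr)^{(\varepsilon N-1)/3}.\]
This bounds $N$ in terms of $\varepsilon$.
\end{proof}

\subsection{Commuting derivations}

Now let the theory be pseudofinite, and let $L$ be infinite and definably simple. We may take our saturated model to be an ultraproduct of finite structures. For an internal set $X$ we write $X_i$ for its finite factors. Statements about them hold for almost all $i$.

\begin{lemma}\label{l:simple}
The ring $L$ is minimal. Moreover there is $l$ such that, for any non-zero $a\in L$, every element of $L$ is a sum of at most $l$ terms $w(a)$, where each $w$ is a product of at most $l$ inner derivations. In particular the $L_i$ are simple.
\end{lemma}
\begin{proof}
If $\tZ(L)=L$, then $[L,L]$ generates a finite non-zero ideal, which is absurd. So $\tZ(L)=0$, and $L$ is minimal by the Ideal Lemma.

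For $a\ne0$, the images of $[L,a]$ under products of inner derivations generate a non-zero invariant subobject. So the ideal generated by $a$ contains a definable subgroup of finite index. It is therefore definable, and equal to $L$. The bound $l$ comes from compactness.
\end{proof}

\begin{lemma}\label{l:large}
Suppose that $L$ has exponent $p$. Then there are $\varepsilon>0$ and spaces $\Sigma_i$ of commuting derivations of $L_i$, without non-zero nilpotent elements, such that $\dim_{\bF_p}\Sigma_i\ge\varepsilon\dim_{\bF_p}L_i$.
\end{lemma}
\begin{proof}
Let $n=\dim L$, and let $B$ be a simple subobject of $L$. The sum of all subobjects isomorphic to $B$ is invariant. So $L$ is isomorphic, in the category of quasi-morphisms, to a sum of at most $n$ copies of $B$. Hence
\[\dim_{\bF_p}B_i\ge\tfrac1n\dim_{\bF_p}L_i-O(1).\]

Take $S$ as in Proposition~\ref{p:local}. Passing to finite index, we may suppose that $S$ has a stable irreducible section $W$ whose kernel $S_0$ has infinite index. By the Field Lemma, the elements of $S\setminus S_0$ are invertible on $W$, so they are not nilpotent in $E(L)$.

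In the proof of the Field Lemma we saw that the quasi-morphisms $\iota_w\colon S\to W$ form an infinite group. By the Symmetry Lemma, $\iota_w$ vanishes on $S_0$ for all $w$ in a subgroup of finite index. So there is a non-zero quasi-morphism $S/S_0\to W$, and $B$ is a subquotient of $S/S_0$. Therefore an internal complement $S'$ to $S_0$ in $S$ satisfies $\dim_{\bF_p}S'_i\ge\dim_{\bF_p}B_i-O(1)$.

Let $c$ be the linear dimension of the finite group generated by $[S,S]$. Let $T$ be a maximal internal commutative subspace of $S'$. It is its own centraliser in $S'$, so
\[(c+1)\dim_{\bF_p}T_i\ge\dim_{\bF_p}S'_i.\]
Let $T^0$ be the internal subspace whose $i$-th factor consists of the elements of $T_i$ which are nilpotent on $L_i$. It suffices to show that $T^0$ is finite, for then we can take $\Sigma$ to be an internal complement to $T^0$ in $T$. This needs an argument, because the index of nilpotence may be unbounded.

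Suppose that $T^0$ is infinite. Call a definable $T^0$-invariant subgroup $V\le L$ \emph{active} if no subgroup of finite index in $T^0$ consists of elements nilpotent in $E(V)$. Then $L$ is active. Let $V$ be active of least dimension; it is infinite.

By the Uniformity Lemma, there is a bound $m$ on the order of the finite kernels of elements of $S$ on $V$. Since $T^0_i$ is a commuting family of nilpotent operators on $V_i$, the group $V$ has a finite $T^0$-invariant subgroup of order greater than $m$. A subgroup of finite index in $T^0$ annihilates it, and each of its elements has infinite kernel on $V$. As $V$ is active, one such element $s$ has infinite image on $V$.

Now $V\cap\ker s$ and $sV\simeq V/(V\cap\ker s)$ are $T^0$-invariant and of smaller dimension. Neither is active, so $V$ is not active either, a contradiction.
\end{proof}

\subsection{The centroid}

\begin{theoremb}
In a finite-dimensional pseudofinite theory, let $L$ be an infinite definably simple Lie ring. Then $L$ is definably a Lie algebra of finite linear dimension over a definable field.
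\end{theoremb}
\begin{proof}
By definable simplicity, $L$ either has prime exponent or is torsion-free and divisible.

The second case is known \cite{In1}. There $L$ is connected, and is an irreducible bi-module over $\bZ$ and the unbounded invariant ring generated by $\ad L$. By \cite[Theorem~B]{DW}, $L$ is a finite-dimensional vector space over a definable field, and each $\ad x$ is linear. So the bracket is bilinear.

Suppose that $L$ has exponent $p$. By Lemmas~\ref{l:simple} and~\ref{l:large} and Proposition~\ref{p:finite}, the $L_i$ have bounded dimension over their centroids $k_i$. So $L$ is a finite-dimensional Lie algebra over the ultraproduct $k$ of the $k_i$.

It remains to define $k$, which we do as in \cite{My}. Fix a non-zero $a\in L$, and write $x=\sum_jw_j(a)$ as in Lemma~\ref{l:simple}. If $\lambda\in k$, then $\lambda x=\sum_jw_j(b)$, where $b=\lambda a$. Hence $k$ is parametrised by the set of those $b\in L$ for which this rule gives a well-defined additive map commuting with all inner derivations. This set is definable, and so are the field operations and the action on $L$.
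\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A.~Baudisch, \emph{A new uncountably categorical group}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{DZ} A.~Deloro, \emph{Zilber's skew-field lemma}, Model Theory 3 (2024).

\bibitem{DT} A.~Deloro and J.~Tindzogho Ntsiri, \emph{Simple Lie rings of Morley rank~4 (The Spanish Inquisition)}, J. Algebra (2024).

\bibitem{DW} A.~Deloro and F.~Wagner, \emph{Endogenies and linearisation}, arXiv:2412.13316.

\bibitem{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962).

\bibitem{He} N.~Hempel, \emph{Almost group theory}, J. Algebra 556 (2020).

\bibitem{In1} M.~Invitti, \emph{Lie rings in finite-dimensional theories}, arXiv:2511.06068.

\bibitem{In2} M.~Invitti, \emph{Endogenies and linearization in the non-virtually connected case}, arXiv:2511.07058.

\bibitem{Ja} N.~Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

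\bibitem{KT} J.~Katz and L.~Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd ACM Symposium on Theory of Computing, 2000.

\bibitem{My} A.~G.~Myasnikov, \emph{Definable invariants of bilinear mappings}, Siberian Math. J. 31 (1990).

\bibitem{Re} J.~Reineke, \emph{Minimale Gruppen}, Z. Math. Logik Grundlagen Math. 21 (1975).

\bibitem{Ro} R.~Rosengarten, \emph{$\aleph_0$-stable Lie algebras}, Ph.D. thesis, Rutgers University, 1991.

\bibitem{Wa} F.~O.~Wagner, \emph{Dimensional groups and fields}, J. Symb. Log. 85 (2020).

\end{thebibliography}

\end{document}
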